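\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Log-Concave Polynomials and High-Dimensional Walks:\\ All the Eigenvalue Bounds from Cauchy--Schwarz}
\author{Claude}
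\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Anari, Liu, Oveis Gharan and Vinzant on the down-up walk of a $d$-homogeneous strongly log-concave distribution. We prove the whole theorem: the bounds on all the eigenvalues, the spectral gap $1/d$, and the mixing time.

The proof reveals a sample one element at a time, in random order, and follows the second moments $a_j$ of the Doob martingale of a single function. The Cauchy--Schwarz inequality shows that $j(1-a_{j-1}/a_j)$ is nondecreasing in $j$, and the eigenvalue bounds follow by counting dimensions. No auxiliary walks or inequalities between operators are needed.
\end{abstract}

\section{Introduction}

Fix $d\ge1$ and a probability distribution $\mu$ on the $d$-element subsets of $[n]=\{1,\dots,n\}$. Such a distribution is called \emph{$d$-homogeneous}, and its \emph{generating polynomial} is
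\[
 g_\mu(x)=\sum_{\sigma}\mu(\sigma)\prod_{u\in\sigma}x_u .
\]
As in \cite{ALOV}, call $\mu$ \emph{strongly log-concave} if, for every nonzero derivative $p=\partial_{u_1}\cdots\partial_{u_j}g_\mu$ with $j\ge0$, the Hessian of $\log p$ at the all-ones vector $\bone$ is negative semidefinite. Write $\Omega$ for the support of $\mu$, and $X(k)$ for the family of $k$-element sets that lie in some member of $\Omega$.

The \emph{down-up walk} $\cM_\mu$ is a Markov chain on $\Omega$. A step deletes a uniformly random element of the current set, and then draws a new set from $\mu$ conditioned to contain the other $d-1$ elements. Its transition matrix is denoted by $P_\mu$, and its mixing time from $\tau\in\Omega$ is
\[
 t_\tau(\epsilon)=\min\{t\in\mathbb{Z}_{\ge0}:\|P_\mu^t(\tau,\cdot)-\mu\|_1\le\epsilon\}.
\]
Our purpose is to give a simpler proof of the main theorem of Anari, Liu, Oveis Gharan and Vinzant. Their FPRAS for counting the bases of a matroid and their proof of the Mihail--Vazirani conjecture for matroids both rest on it.

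\begin{theorem}[{\cite[Theorem 1.1]{ALOV}}]\label{thm:main}
Suppose that $\mu$ is $d$-homogeneous and strongly log-concave. For each $0\le k\le d-1$, the number of eigenvalues of $P_\mu$ that exceed $1-\frac{k+1}{d}$, counted with multiplicity, is at most $|X(k)|\le\binom nk$. Consequently the spectral gap is at least $1/d$, and for all $\tau\in\Omega$ and $0<\epsilon<1$,\footnote{In the trivial case $d=1$ the chain is stationary after one step, and the right side of \eqref{eq:mixing} has to be rounded up to an integer. Without rounding it fails for the uniform distribution on two singletons and $\epsilon=0.9$. For $d\ge2$ we prove \eqref{eq:mixing} exactly as written.}
\begin{equation}\label{eq:mixing}
 t_\tau(\epsilon)\le d\log\frac{1}{\epsilon\mu(\tau)} .
\end{equation}
\end{theorem}

The proof gives a little more than the count. It shows that
\begin{equation}\label{eq:subspace}
 \sum_{\sigma\supseteq T}\mu(\sigma)f(\sigma)=0\ \text{ for all }T\in X(k)
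 \quad\Longrightarrow\quad
 \E_\mu[f\cdot P_\mu f]\le\Bigl(1-\frac{k+1}{d}\Bigr)\E_\mu[f^2],
\end{equation}
so the $|X(k)|$ linear conditions that exclude the large eigenvalues are explicit.

\subsection{Longer Walks}

The same conditions work when several elements are resampled at once. Let $P_{\mu,\ell}$ be the transition matrix of the walk that keeps a uniformly random $\ell$-element subset of the current set, and draws a new set from $\mu$ conditioned to contain it.

\begin{corollary}\label{cor:long}
If $\mu$ is as in Theorem~\ref{thm:main} and $0\le k<\ell<d$, then at most $|X(k)|$ eigenvalues of $P_{\mu,\ell}$ exceed $\binom{\ell}{k+1}\big/\binom{d}{k+1}$.
\end{corollary}

\subsection{Related Works}

The proof in \cite{ALOV} adapts the local-to-global theorem of Kaufman and Oppenheim \cite{KO}, which builds on \cite{KM,DK}. It puts an up-down and a down-up walk on each level $X(j)$, compares them in the Loewner order by summing over links, and carries the eigenvalue counts upward from level to level. Alev and Lau \cite{AL} sharpened this induction for general local spectral expanders. This operator induction is the only earlier route to the whole of Theorem~\ref{thm:main} that we know.

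Shorter arguments are available for the case $k=0$, the spectral gap. Cryan, Guo and Mousa \cite{CGM} follow the entropy of one function through the levels. Variance versions appear in \cite[Appendix A]{CLV} and \cite{GM}, and Lee and Seo \cite{LS} treat entropy contraction in the language of exchangeable sequences. We borrow the idea of following a single function from this line of work. In our setting its conclusion is that the variance is a convex function of the level. Convexity alone gives \eqref{eq:subspace} only with $\frac1{d-k}$ in place of $\frac{k+1}{d}$, which is too weak whenever $0<k<d-1$. Gotlib and Kaufman \cite{GK} study the functions in \eqref{eq:subspace}, and obtain a constant of that weaker form for the non-lazy up-down walk.

Recently Chen and Liu \cite{CL} derived the spectral gap from a Bochner inequality, by expanding the square of the Laplacian. Their argument has the advantage of using only connectivity and the links of codimension two. It does not address the eigenvalue counts for $k\ge1$.

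The closest precedent for \eqref{eq:subspace} is due to Miao and Yin \cite[Theorem 3.2]{MY}. Under a spectral stability hypothesis for the field dynamics, they prove a Poincar\'e inequality that gains a factor $k+1$ when the variance is replaced by the error of approximation in degree $k$. They propagate a bound from the nearly empty set by following Dirichlet forms of auxiliary chains along a continuous-time deletion process. Our argument also propagates a bound upward from the lowest levels, but for a different chain and by a single scalar inequality.

\subsection{Techniques}

Reveal a sample $S\sim\mu$ in random order, and let $a_j$ be the second moment of the conditional expectation of $f(S)$ given the first $j$ elements. We call
\[
 N_j=j\Bigl(1-\frac{a_{j-1}}{a_j}\Bigr)
\]
the \emph{frequency} of $f$ at level $j$. The Rayleigh quotient of $f$ for $P_\mu$ is $1-N_d/d$. Under the hypothesis of \eqref{eq:subspace}, the first level $m$ with $a_m>0$ satisfies $m\ge k+1$, and there $N_m=m$. So it suffices to show that $N_j$ is nondecreasing, and this is one application of Cauchy--Schwarz.

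The name and the pattern come from Almgren's frequency of a harmonic function \cite{Alm,GL}. That quantity is also monotone by Cauchy--Schwarz, and it tends to the order of vanishing at small radii.

We share one ingredient with the earlier proofs. The second moment estimate \eqref{eq:second} is what the operator inequality \cite[Lemma 3.5]{ALOV} says about one particular function. Here it is proved directly from the definition of log-concavity. The simplification is that this one instance is enough, so the spectral theory of the links and of the intermediate levels can be dropped. The table compares the steps.

\begin{center}
\small
\begin{tabular}{|p{0.50\textwidth}|p{0.40\textwidth}|}\hline
\textbf{In \cite{ALOV}} & \textbf{Here}\\ \hline
Weighted complex, links, two walks on each level & A random ordering of one sample\\ \hline
Hessian signature, interlacing, normalization to a local walk, domination by a rank-one matrix & The form $\nabla^2\log p(\bone)$ at one centered vector\\ \hline
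Decomposition of an operator over links & Expansion of one square\\ \hline
Induction using the spectra of $AB$ and $BA$ and the monotonicity of eigenvalues & Cauchy--Schwarz and a dimension count\\ \hline
\end{tabular}
\end{center}

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} sets up the random ordering. Section~\ref{sec:freq} proves that the frequency is monotone under a covariance condition. Section~\ref{sec:slc} derives that condition from strong log-concavity, and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:long}. The proofs use none of the results cited above.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. For $f,h:\Omega\to\R$ we put $\langle f,h\rangle=\E_\mu[fh]$ and $\|f\|^2=\langle f,f\rangle$.

\subsection{Random Orderings}

Draw $S\sim\mu$, list its elements in uniformly random order as $\xi_1,\dots,\xi_d$, and put $S_j=\{\xi_1,\dots,\xi_j\}$. The sequence is \emph{exchangeable}: permuting its entries does not change its law. Given $S$, each list of $j$ distinct elements of $S$ comes first with probability $(d-j)!/d!$. This has two consequences. First,
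\begin{equation}\label{eq:law}
 \PP[\xi_1=u_1,\dots,\xi_j=u_j]=\frac{(d-j)!}{d!}\,(\partial_{u_1}\cdots\partial_{u_j}g_\mu)(\bone),
\end{equation}
where both sides vanish if an index is repeated. Second, given $\xi_1,\dots,\xi_j$, the law of $S$ is $\mu$ conditioned to contain $S_j$.

Extend each $f:\Omega\to\R$ to the sets $T\in X(j)$, $0\le j\le d$, by
\[
 f(T)=\E[f(S)\mid S\supseteq T].
\]
This extension is linear in $f$. By the second consequence, $f(S_j)=\E[f(S)\mid\xi_1,\dots,\xi_j]$, so $f(S_0),\dots,f(S_d)$ is a martingale. Its second moments
\[
 a_j=\E[f(S_j)^2]
\]
therefore satisfy
\begin{equation}\label{eq:mart}
 \E[f(S_j)f(S_{j-1})]=a_{j-1}\le a_j\qquad(1\le j\le d).
\end{equation}

\subsection{The Down-Up Walk}

By the definition of the walk, $(P_\mu f)(\sigma)=\frac1d\sum_{u\in\sigma}f(\sigma\setminus\{u\})=\E[f(S_{d-1})\mid S=\sigma]$. Hence
\begin{equation}\label{eq:form}
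 \langle h,P_\mu f\rangle=\E[h(S)f(S_{d-1})]=\E[h(S_{d-1})f(S_{d-1})].
\end{equation}
So $P_\mu$ is self-adjoint and positive semidefinite, with $\langle f,P_\mu f\rangle=a_{d-1}$, while $\|f\|^2=a_d$.

\section{Monotonicity of the Frequency}\label{sec:freq}

In this section we need only the following property of $\mu$. It is a probabilistic form of the $0$-local spectral expansion of \cite{KO,ALOV}.

\begin{definition}\label{def:cov}
The distribution $\mu$ has \emph{nonpositive covariances} if, for all $2\le j\le d$, all $\phi:[n]\to\R$, and all values $u_1,\dots,u_{j-2}$ that occur with positive probability,
\[
 \Cov\bigl(\phi(\xi_{j-1}),\phi(\xi_j)\bigm|\xi_1=u_1,\dots,\xi_{j-2}=u_{j-2}\bigr)\le0 .
\]
\end{definition}

\begin{theorem}\label{thm:growth}
Suppose that $\mu$ has nonpositive covariances, and that $f(T)=0$ for all $T\in X(k)$. Then
\[
 a_{j-1}\le\Bigl(1-\frac{k+1}{j}\Bigr)a_j\qquad\text{for all }k<j\le d.
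\]
\end{theorem}

The theorem follows from the next lemma. Recall that $N_j=j(1-a_{j-1}/a_j)$, which is defined when $j\ge1$ and $a_j>0$.

\begin{lemma}\label{lem:mono}
Suppose that $\mu$ has nonpositive covariances, and let $f:\Omega\to\R$. If $2\le j\le d$ and $a_{j-1}>0$, then $N_{j-1}\le N_j$.
\end{lemma}

\begin{proof}
For $1\le i\le j$ let $Y_i=f(S_j\setminus\{\xi_i\})$, and let $W=Y_1+\dots+Y_j$. Permuting $\xi_1,\dots,\xi_j$ permutes the $Y_i$ and fixes $f(S_j)$. Since $Y_j=f(S_{j-1})$, exchangeability and \eqref{eq:mart} give
\[
 \E[f(S_j)W]=ja_{j-1},\qquad \E[W^2]=ja_{j-1}+j(j-1)\E[Y_jY_{j-1}].
\]
Condition on $\xi_1,\dots,\xi_{j-2}$. Put $\phi(u)=f(S_{j-2}\cup\{u\})$ for each possible value $u$ of $\xi_{j-1}$, and $\phi(u)=0$ otherwise. Then $Y_j=\phi(\xi_{j-1})$ and $Y_{j-1}=\phi(\xi_j)$. Both have conditional mean $f(S_{j-2})$, and their conditional covariance is nonpositive. So their product has conditional mean at most $f(S_{j-2})^2$, and
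\begin{equation}\label{eq:second}
 \E[W^2]\le ja_{j-1}+j(j-1)a_{j-2}.
\end{equation}
By Cauchy--Schwarz,
\[
 (ja_{j-1})^2=\E[f(S_j)W]^2\le a_j\bigl(ja_{j-1}+j(j-1)a_{j-2}\bigr).
\]
Dividing by $ja_{j-1}a_j>0$, we get
\[
 j-N_j=j\,\frac{a_{j-1}}{a_j}\le1+(j-1)\frac{a_{j-2}}{a_{j-1}}=j-N_{j-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We may assume $f\ne0$. Let $m$ be the least index with $a_m>0$. The $a_j$ are nondecreasing and $a_k=0$, so $m\ge k+1$. For $j<m$ both sides of the claim vanish. For $j\ge m$, Lemma~\ref{lem:mono} gives $N_j\ge N_m=m\ge k+1$, which is the claim.
\end{proof}

\begin{remark}
The constants are sharp. Let $\mu$ choose one element uniformly and independently from each of $d$ disjoint pairs. Record each choice as a sign, and let $f$ be the product of $k+1$ of these signs. Then $a_j=\binom{j}{k+1}/\binom{d}{k+1}$, so $N_j=k+1$ at every level $j>k$.
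\end{remark}

\section{From Strongly Log-Concave Polynomials to Nonpositive Covariances}\label{sec:slc}

It remains to check Definition~\ref{def:cov} and to count dimensions.

\begin{proposition}\label{prop:cov}
A $d$-homogeneous strongly log-concave distribution has nonpositive covariances.
\end{proposition}

\begin{proof}
Throughout, condition on an event $\{\xi_1=u_1,\dots,\xi_{j-2}=u_{j-2}\}$ of positive probability. The polynomial $p=\partial_{u_1}\cdots\partial_{u_{j-2}}g_\mu$ has degree $r=d-j+2\ge2$. By \eqref{eq:law}, $p(\bone)>0$ and
\[
 \PP[\xi_{j-1}=u]=\frac{\partial_up(\bone)}{r\,p(\bone)},\qquad
 \PP[\xi_{j-1}=u,\ \xi_j=v]=\frac{\partial_u\partial_vp(\bone)}{r(r-1)\,p(\bone)}.
\]
Adding a constant to $\phi$ does not change the covariance, so assume that the common mean of $\phi(\xi_{j-1})$ and $\phi(\xi_j)$ is zero. Viewing $\phi$ as a vector in $\R^n$, this says $\phi^\intercal\nabla p(\bone)=0$. Since $\nabla^2\log p=\nabla^2p/p-(\nabla p)(\nabla p)^\intercal/p^2$, we obtain
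\[
 0\ge\phi^\intercal(\nabla^2\log p)(\bone)\,\phi
 =\frac{\phi^\intercal\nabla^2p(\bone)\,\phi}{p(\bone)}
 =r(r-1)\Cov\bigl(\phi(\xi_{j-1}),\phi(\xi_j)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:cov}, Theorem~\ref{thm:growth} with $j=d$, and \eqref{eq:form} together give \eqref{eq:subspace}. Let $V$ be the span of the eigenfunctions of $P_\mu$ whose eigenvalues exceed $\theta=1-\frac{k+1}{d}$. Every nonzero $f\in V$ has $\langle f,P_\mu f\rangle>\theta\|f\|^2$. By \eqref{eq:subspace}, the linear map $f\mapsto(f(T))_{T\in X(k)}$ is therefore injective on $V$. Hence $\dim V\le|X(k)|$.

Now take $k=0$, so that $|X(0)|=1$. The constants have eigenvalue $1$, so all eigenvalues on their orthogonal complement lie in $[0,1-1/d]$. This proves the bound on the spectral gap.

The mixing time follows by the usual $L^2$ argument (see \cite{DS}), which we include. The function $h=\bone_{\{\tau\}}/\mu(\tau)-1$ has mean zero, and $\|h\|^2=(1-\mu(\tau))/\mu(\tau)$. By self-adjointness, $(P_\mu^th)(\sigma)=P_\mu^t(\tau,\sigma)/\mu(\sigma)-1$. Thus
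\[
 \|P_\mu^t(\tau,\cdot)-\mu\|_1=\E_\mu|P_\mu^th|\le\|P_\mu^th\|\le e^{-t/d}\sqrt{\frac{1-\mu(\tau)}{\mu(\tau)}}.
\]
For $d\ge2$ and $t=\lfloor d\log\frac1{\epsilon\mu(\tau)}\rfloor$, the right side is at most
\[
 e^{1/d}\epsilon\sqrt{\mu(\tau)(1-\mu(\tau))}\le\frac{\sqrt e}{2}\,\epsilon<\epsilon .
\]
For $d=1$ we have $P_\mu(\tau,\cdot)=\mu$, so $t_\tau(\epsilon)\le1\le\lceil\log\frac1{\epsilon\mu(\tau)}\rceil$.
\end{proof}

\subsection{Longer Walks}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
As in \eqref{eq:form}, $\langle h,P_{\mu,\ell}f\rangle=\E[h(S_\ell)f(S_\ell)]$, so $P_{\mu,\ell}$ is self-adjoint. If $f$ vanishes on $X(k)$, then Proposition~\ref{prop:cov} and Theorem~\ref{thm:growth} give
\[
 \langle f,P_{\mu,\ell}f\rangle=a_\ell\le a_d\prod_{j=\ell+1}^{d}\frac{j-k-1}{j}
 =\frac{\binom{\ell}{k+1}}{\binom{d}{k+1}}\,\|f\|^2 .
\]
The dimension count in the proof of Theorem~\ref{thm:main} now applies unchanged.
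\end{proof}

\end{document}
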